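# A one-page proof of Bourin's crossed-Heinz inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tian and Xu recently proved Bourin's conjecture that $\|A^tB^{1-t}+B^tA^{1-t}\|\le\|A+B\|$ for all positive semidefinite matrices $A,B$, all $0<t<1$ and all unitarily invariant norms. We give a short, self-contained proof that treats all $t$ at once. It rests on the scalar arithmetic–geometric mean inequality, the parallelogram identity and the min–max principle. It also gives more: $|A^tB^{1-t}+B^tA^{1-t}|$ is dominated by a convex combination of four unitary conjugates of $A+B$. The same argument applies to several matrices and to $\tau$-measurable operators.

## 1. Introduction

Throughout, $A$ and $B$ are positive semidefinite $n\times n$ complex matrices and $\|\cdot\|$ is an arbitrary unitarily invariant norm. We write $\le$ for the Loewner order and put $|X|=(X^*X)^{1/2}$. A Hermitian matrix $X$ has eigenvalues $\lambda_1(X)\ge\dots\ge\lambda_n(X)$ and positive part $X_+$. For $0<t<1$ and $0<r<1$, let

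$$
C_t=A^tB^{1-t}+B^tA^{1-t},\qquad
K_r=B^{\frac{1-r}2}A^rB^{\frac{1-r}2}+A^{\frac{1-r}2}B^rA^{\frac{1-r}2}.
$$

The following theorem answers a question asked by Bourin in 2009 [3].

**Theorem 1** (Tian and Xu [10]). *For every $n$, every $0<t<1$ and every unitarily invariant norm,*

$$
\|A^tB^{1-t}+B^tA^{1-t}\|\le\|A+B\|.
$$

### Previous results

Hayajneh, Hayajneh and Kittaneh settled the trace norm and the exponents $t=1/4,3/4$; see the references in [10]. Kittaneh and Ricard [6] proved the inequality for $1/4\le t\le3/4$. Sababheh and Bourin [8] proved it for $n=2$, and Tian and Xu [9] proved it for the operator and Frobenius norms. Nicolas completed the case $n=3$, as reported in [4].

To my knowledge, the only previous proof of the full theorem is the one in [10]. By symmetry one may take $t\ge1/2$. That proof then uses three different methods.

- For $1/2\le t\le3/4$, it quotes the complex interpolation theorem of [6].
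- For $3/4\le t\le11/12$, it proves $\|K_{2t-1}\|\le\|A+B\|$ by an inertia comparison for spectral truncations of $A$ and $B$, followed by a differential inequality along the truncation path.
- For $11/12\le t<1$, it proves the same bound by a variational estimate for Ky Fan norms, operator convexity, resolvent integrals and an analysis of the supporting lines of an auxiliary function.

### What is new

We replace all three parts by one elementary lemma, valid for every exponent. It yields the following strengthening of Theorem 1.

**Theorem 2.**

**(a)** *For $0<r<1$ there are unitary matrices $U,V$ such that*

$$
K_r\le(1-r)(A+B)+\frac r2\,U(A+B)U^*+\frac r2\,V(A+B)V^*.
$$

**(b)** *For $0<t<1$ there are unitary matrices $U_1,\dots,U_4$ and weights $p_1,\dots,p_4\ge0$ with sum $1$ such that*

$$
|C_t|\le\sum_{i=1}^4p_i\,U_i(A+B)U_i^*.
$$

Unitarily invariant norms are monotone on positive semidefinite matrices, so Theorem 1 follows from (b) by the triangle inequality. Likewise, (a) gives $\|K_r\|\le\|A+B\|$ for all $0<r<1$, which contains [10, Theorem 2.1].

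Section 2 is the complete proof. It uses no earlier case of the conjecture. Section 3 identifies the ideas taken from earlier work, and Section 4 gives two extensions.

## 2. The proof

Fix $0<r<1$ and put

$$
a=\frac{1-r}2,\qquad S=\frac{A+B}2,\qquad M=\frac{A^r+B^r}2 .
$$

For $x\ge0$ we have

$$
x^r\le1+r(x-1),\tag{1}
$$

$$
x^{2a}+r(x^a-1)^2\le(1-r)x+r.\tag{2}
$$

Both are instances of the weighted arithmetic–geometric mean inequality. This is clear for (1). After expanding the square, (2) reads

$$
x^{2a}\le\frac{2r}{1+r}\,x^a+\frac{1-r}{1+r}\,x,
$$

and indeed the two weights sum to $1$ and satisfy $\frac{2r}{1+r}\,a+\frac{1-r}{1+r}=2a$.

**Lemma.** *Let $H\ge0$, and define the Hermitian matrix $Y_H$ by*

$$
H^aMH^a=(1-r)H+\frac r2\,(S+Y_H).\tag{3}
$$

*Then $\lambda_j(Y_H)\le\lambda_j(S)$ for all $j$. Consequently $Y_H\le USU^*$ for some unitary $U$.*

*Proof.* Put $Z=H^a$, $R=S-I$ and $T=2Z-I$. The matrices $Z$ and $Z-I$ have sum $T$ and difference $I$, so the parallelogram identity gives

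$$
ZRZ+(Z-I)R(Z-I)=\tfrac12\,(R+TRT).
$$

Since $R\ge-I$, it follows that

$$
ZRZ\le(Z-I)^2+\tfrac12\,(R+TRT).\tag{4}
$$

Applying (1) to $A$ and to $B$ and averaging gives $M\le I+rR$. We use this, then (4), then (2) applied to $H$:

$$
\begin{aligned}
ZMZ&\le Z^2+r\,ZRZ\\
&\le Z^2+r(Z-I)^2+\tfrac r2\,(R+TRT)\\
&\le(1-r)H+rI+\tfrac r2\,(R+TRT)\\
&=(1-r)H+\tfrac r2\,(S+I+TRT).
\end{aligned}
$$

By (3), this says that $Y_H-I\le T(S-I)T$.

Now let $v>0$ and replace $A,B,H$ by $A/v,B/v,H/v$. Since $2a+r=1$, this replaces $S$ and $Y_H$ by $S/v$ and $Y_H/v$. With $T_v=2(H/v)^a-I$, we obtain

$$
Y_H-vI\le T_v(S-vI)T_v\le T_v(S-vI)_+T_v\qquad\text{for every }v>0.\tag{5}
$$

If $v>\lambda_j(S)$, the last matrix in (5) has rank at most $j-1$. Its kernel therefore has dimension at least $n-j+1$, and $\xi^*Y_H\xi\le v\,\xi^*\xi$ for every $\xi$ in that kernel. By the min–max principle [1, Chapter III], $\lambda_j(Y_H)\le v$. Letting $v\downarrow\lambda_j(S)$ proves the first assertion.

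For the second, let $U$ map an orthonormal eigenbasis of $S$ to one of $Y_H$, both ordered by decreasing eigenvalue. $\square$

*Proof of Theorem 2(a).* Since $2a+r=1$,

$$
K_r+2S=2A^aMA^a+2B^aMB^a.\tag{6}
$$

Substituting (3) with $H=A$ and with $H=B$ gives

$$
K_r=2(1-r)S+r\,(Y_A+Y_B).\tag{7}
$$

By the Lemma, $Y_A\le USU^*$ and $Y_B\le VSV^*$ for some unitaries $U,V$. As $2S=A+B$, this proves (a). $\square$

*Proof of Theorem 2(b).* We have $C_{1-t}=C_t^*$, and $|C_t^*|$ is unitarily conjugate to $|C_t|$. We may therefore assume $t\ge1/2$. Put $r=2t-1$, so that $a=1-t$. If $r=0$, read $A^0=B^0=I$; then $K_0=A+B$ and (a) holds trivially.

Write $C_t=W|C_t|$ with $W$ unitary. Then

$$
\begin{aligned}
0&\le\bigl|A^{1/2}W-A^{r/2}B^a\bigr|^2+\bigl|B^{1/2}W-B^{r/2}A^a\bigr|^2\\
&=W^*(A+B)W-W^*C_t-C_t^*W+K_r .
\end{aligned}
$$

Since $W^*C_t=C_t^*W=|C_t|$, this gives

$$
|C_t|\le\tfrac12\,W^*(A+B)W+\tfrac12\,K_r.\tag{8}
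$$

Inserting (a) proves (b), with weights $\frac12,\ \frac{1-r}2,\ \frac r4,\ \frac r4$. $\square$

This completes the proof of Theorems 1 and 2.

## 3. Relation to earlier work

The reduction from $C_t$ to $K_r$ is that of Kittaneh and Ricard [6]; inequality (8) is an additive form of it. The bound $M\le I+r(S-I)$ is used in [9]. The identity (6) and a parallelogram identity both occur in the proof of [10, Lemma 3.1].

The idea of comparing eigenvalues through a congruence at each level $v$ is taken from [10, Lemma 2.2]. There it is applied to $K_r$ as a whole, with the congruence matrix $A^a+B^a-I$, under the restrictions $A,B\le6I$ and $1/2\le r\le5/6$.

Some restriction is unavoidable in that approach, because $\lambda_j(K_r)\le\lambda_j(A+B)$ is false in general. For example, take

$$
P=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad A=LP,\qquad B=\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix}.
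$$

Then $K_r=\frac12(L^rB+L^{1-r}P)$. Since $B+P$ is positive definite, $\lambda_2(K_r)\to\infty$ as $L\to\infty$, whereas $\lambda_2(A+B)\le1/2$.

The new step is the splitting (7). Each of the pieces $Y_A$ and $Y_B$ has its own congruence (5), valid at every level and for every exponent. Thus each piece satisfies the eigenvalue inequality that $K_r$ fails, and no truncation is needed.

A single unitary conjugate cannot suffice in Theorem 2(b) either. Bottazzi, Elencwajg, Larotonda and Varela [2] showed that $\lambda_j(|C_t|)\le\lambda_j(A+B)$ can fail.

## 4. Two extensions

Nothing in this section is needed for Theorem 1.

### Several matrices

**Proposition 3.** *Let $m\ge2$, let $A_1,\dots,A_m$ be positive semidefinite, and let $0<t<1$. For every unitarily invariant norm,*

$$
\Bigl\|\sum_{i\ne j}A_i^tA_j^{1-t}\Bigr\|\le(m-1)\,\Bigl\|\sum_iA_i\Bigr\|.
$$

*Equality holds when all the $A_i$ coincide.*

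*Proof.* As before, assume $t\ge1/2$ and put $r=2t-1$ and $a=1-t$. Let

$$
S=\frac1m\sum_iA_i,\qquad M=\frac1m\sum_iA_i^r,\qquad K=\sum_{i\ne j}A_j^aA_i^rA_j^a,
$$

and let $C=W|C|$ be the sum on the left of the claimed inequality. Expanding $\sum_{i\ne j}|A_i^{1/2}W-A_i^{r/2}A_j^a|^2\ge0$ gives

$$
2|C|\le m(m-1)\,W^*SW+K.
$$

So it suffices to show that $\|K\|\le m(m-1)\|S\|$.

If $r=0$, then $K=m(m-1)S$. If $r>0$, the Lemma holds for the present $S$ and $M$ with the same proof, since (1) still gives $M\le I+r(S-I)$ and the scaling is unchanged. By (3),

$$
K=m\sum_jA_j^aMA_j^a-mS
=m\Bigl(m-1-\frac{rm}2\Bigr)S+\frac{rm}2\sum_jY_{A_j}.
$$

The $m+1$ coefficients on the right are nonnegative and sum to $m(m-1)$. Each $Y_{A_j}$ is dominated by a unitary conjugate of $S$, and $K\ge0$. The bound on $\|K\|$ follows. $\square$

### Measurable operators

Let $\mathcal M$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. For a $\tau$-measurable operator $X$ and $u,s>0$, put

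$$
\mu_u(X)=\inf\bigl\{v>0:\tau\bigl(\mathbf 1_{(v,\infty)}(|X|)\bigr)\le u\bigr\},\qquad
\Gamma_s(X)=\int_0^s\mu_u(X)\,du .
$$

We use three standard facts [5, Lemma 2.5 and Theorem 4.4]: $\Gamma_s$ is monotone on positive operators, it is subadditive, and $\Gamma_s(W^*XW)\le\Gamma_s(X)$ for every contraction $W\in\mathcal M$.

In fully symmetric spaces of $\tau$-measurable operators, Liu, He and Zhao [7] and Zhang [11] obtained Bourin's inequality with the constant $2^{\max\{2|t-1/2|-1/2,\,0\}}$. Our argument gives the sharp constant $1$ for all $0<t<1$.

**Proposition 4.** *Let $A,B$ be positive $\tau$-measurable operators and let $0<t<1$. Then*

$$
\Gamma_s(A^tB^{1-t}+B^tA^{1-t})\le\Gamma_s(A+B)\qquad\text{for all }s>0.
$$

*Hence Theorem 1 holds for the norm of every fully symmetric space.*

*Proof.* Taking adjoints, we may assume $t\ge1/2$. Put $r=2t-1$. The $\tau$-measurable operators form an ordered $*$-algebra that is closed under taking positive powers of positive elements. So the computation leading to (8) remains valid, with $W\in\mathcal M$ the partial isometry in the polar decomposition of $C_t$. It therefore suffices to prove $\Gamma_s(K_r)\le\Gamma_s(A+B)$.

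This is trivial for $r=0$. For $r>0$, the computations leading to (5) and (7) also remain valid. Fix $H\in\{A,B\}$ and $v>0$, and put

$$
p=\mathbf 1_{(v,\infty)}(Y_H),\qquad q=\mathbf 1_{(v,\infty)}(S),\qquad X=(S-vI)_+^{1/2}\,T_v\,p .
$$

Compressing (5) by $p$ gives $(Y_H-vI)_+\le X^*X$. The left side has support $p$, so the right support of $X$ is $p$. The left support of $X$ is at most $q$. The two supports of $X$ have equal trace, so $\tau(p)\le\tau(q)$.

Since $v>0$ was arbitrary, $\mu_u((Y_H)_+)\le\mu_u(S)$ for all $u>0$. By (7),

$$
0\le K_r\le2(1-r)S+r\,(Y_A)_++r\,(Y_B)_+ ,
$$

and hence $\Gamma_s(K_r)\le2\Gamma_s(S)=\Gamma_s(A+B)$. $\square$
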